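\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Homeo}{\operatorname{Homeo}}

\title{Generic elements of closed full groups of the Cantor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a closed full group acting minimally on a Cantor space, and let $G^*$ be the set of its chain-transitive elements. We determine exactly when a generic element of $G^*$ is minimal, when it has the same invariant measures as $G$, and when it is saturated. This extends a theorem of Melleray on dynamical simplices, and covers the closure of the topological full group of every minimal Cantor action of a countable amenable group. These conclusions can fail for the stabiliser of a single measure, even when that group is minimal and uniquely ergodic. We also prove that $G^*$ has a comeager conjugacy class exactly when $G$ is the stabiliser of the invariant measure of an odometer or the closure of a Higman--Thompson group.
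\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Melleray \cite{Mel23} on the typical behaviour, in the Baire category sense, of measure-preserving homeomorphisms of a Cantor space $X$. Our aim is to find the exact range of validity of its conclusions. We begin by recalling what it says.

All measures are Borel probability measures. For a set $K$ of measures on $X$, let $G_K$ be the group of homeomorphisms preserving every element of $K$; we write $G_\mu$ when $K=\{\mu\}$. A nonempty compact convex set $K$ of atomless, fully supported measures is a \emph{dynamical simplex} if, given clopen sets $A,B$ with $\mu(A)<\mu(B)$ for all $\mu\in K$, one can find a clopen $A'\subseteq B$ with $\mu(A')=\mu(A)$ for all $\mu \in K$. These are precisely the sets of invariant measures of minimal homeomorphisms \cite{GW,IM,Mel19}. The one-point dynamical simplices are Akin's \emph{good measures} \cite{Akin}.

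A homeomorphism $g$ is \emph{chain transitive} if $g(U)\not\subseteq U$ for every clopen $U\neq\emptyset,X$. When $g$ preserves a fully supported measure, this reduces to the condition $g(U)\ne U$ used in \cite{Mel23}. The chain-transitive elements of a closed subgroup $G$ of $\Homeo(X)$ form a closed set, denoted by $G^*$. Building on results of Yingst \cite{Yingst} for good measures and refinable Bernoulli measures, Melleray proved the following.

\begin{theorem*}[\cite{Mel23}]
If $K$ is a dynamical simplex, then $K$-saturated homeomorphisms are comeager in $G_K^*$; they are minimal and have $K$ as their set of invariant measures. Moreover, $G_K^*$ has a comeager conjugacy class precisely when $K$ consists of the invariant measure of an odometer.
\end{theorem*}

Whatever $K$ is, the group $G_K$ is closed and \emph{full}: it contains every homeomorphism which locally coincides with elements of $G_K$. Further examples of closed full groups are the closures $\overline{[[\alpha]]}$ of topological full groups of actions $\alpha$. These usually remember more than invariant measures. For instance, if $T$ is a minimal homeomorphism, then $\overline{[[T]]}$ determines the dimension group of $T$, infinitesimals included.

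We treat all closed full groups $G$. A group which does not act minimally contains no minimal homeomorphism, so the question is what happens when $G$ acts minimally. The answer is expressed through the \emph{type semigroup} $S$ of $G$, that is, the monoid of equidecomposability classes $[A]$ of clopen sets (see Section~\ref{s:background}). Write $M(G)$ and $M(g)$ for the sets of invariant measures of $G$ and of $g$. We say that
\begin{itemize}
\item $S$ is \emph{separative} if $a+c=b+c$ implies $a=b$ for nonzero $a,b$, and \emph{cancellative} if it does so for all $a,b$;
\item $S$ is \emph{unperforated} if $na\le nb$ with $n\ge1$ implies $a\le b$;
\item $G$ has \emph{comparison} if $[A]\le[B]$ whenever $B\ne\emptyset$ and $\mu(A)<\mu(B)$ for all $\mu\in M(G)$.
\end{itemize}
Saturation is defined in Section~\ref{s:measures}; it implies that $[[g]]$ is dense in $G$. Here is our main result.

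\begin{mainthm}\label{t:A}
Let $G$ be a closed full group acting minimally on $X$. Then $G$ contains a minimal homeomorphism, and the following statements hold.
\begin{enumerate}
\item A generic element of $G^*$ is minimal if and only if $S$ is separative.
\item These conditions are equivalent:
\begin{enumerate}
\item $M(G)\neq\emptyset$ and $G$ has comparison;
\item $M(g)=M(G)$ for some $g\in G$;
\item a generic $g\in G^*$ is minimal and satisfies $M(g)=M(G)$.
\end{enumerate}
\item These conditions are equivalent:
\begin{enumerate}
\item $S$ is cancellative and unperforated;
\item $[[g]]$ is dense in $G$ for some minimal $g\in G$;
\item a generic element of $G^*$ is $G$-saturated.
\end{enumerate}
\item If $M(G)=\emptyset$ and $G$ has comparison, then a generic element of $G^*$ is minimal and uniquely ergodic.
\end{enumerate}
\end{mainthm}

When $K$ is a dynamical simplex, $G_K$-saturation is the same as $K$-saturation, and a $K$-saturated homeomorphism exists by \cite{IM,Mel19}. So the main theorem of \cite{Mel23} is the case $G=G_K$ of (3b)$\Rightarrow$(3c). For $G=\Homeo(X)$, the density of minimal homeomorphisms in $G^*$ goes back to \cite[Theorem~5.9]{BDK}.

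Glasner and Liu \cite[Theorems A and C]{GL} recently proved that every minimal Cantor action $\alpha$ of a countable amenable group has comparison. They deduced that some minimal homeomorphism has the same invariant measures as $\alpha$. Since $\alpha$ and $\overline{[[\alpha]]}$ have the same types and the same invariant measures, Theorem~\ref{t:A} turns their comparison theorem into the first statement below. The second comes from (3) and the classification of strong orbit equivalence by dimension groups \cite{GPS}.

\begin{cor*}
If $\alpha$ is a minimal action of a countable amenable group on $X$, then a generic chain-transitive element of $\overline{[[\alpha]]}$ is minimal and has the same invariant measures as $\alpha$.

If $T$ is a minimal homeomorphism, then a generic chain-transitive element $g$ of $\overline{[[T]]}$ is minimal and satisfies $\overline{[[g]]}=\overline{[[T]]}$. In particular it is strongly orbit equivalent to $T$.
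\end{cor*}

One might hope that the conditions in Theorem~\ref{t:A} are automatic for the groups $G_K$. Melleray's theorem would then hold, with $M(G_K)$ in place of $K$, whenever $G_K$ is minimal. This is false, already for a single measure.

\begin{mainthm}\label{t:B}
There are measures $\mu_1,\mu_2$ on $X$ such that each $G_{\mu_i}$ acts minimally, $M(G_{\mu_i})=\{\mu_i\}$, and:
\begin{enumerate}
\item a generic element of $G_{\mu_1}^*$ is minimal, but no element of $G_{\mu_1}$ is uniquely ergodic;
\item some nonempty open subset of $G_{\mu_2}^*$ contains no minimal homeomorphism.
\end{enumerate}
\end{mainthm}

Akin \cite{AkinQ} asked whether $G_\mu$ must contain a uniquely ergodic element when it acts minimally. The refinable Bernoulli measures which are not good \cite{DMY} are counterexamples, because their stabilisers preserve other measures. The measure $\mu_1$ is a counterexample without this obstruction. On the positive side, the first assertion of Theorem~\ref{t:A} shows that $\mu$ is preserved by a minimal homeomorphism (is \emph{fair}, in the terminology of \cite{Gla}) exactly when $G_\mu$ acts minimally. Minimal measure-preserving actions without comparison were constructed by Boldrini and Prasad \cite{BP}. The additional point in Theorem~\ref{t:B} is that the failure persists in the whole stabiliser of the measure.

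Finally, we settle the question of comeager conjugacy classes with no assumption on $S$. Let $V_{n+1}$ denote the Higman--Thompson group of prefix replacements of $\{0,\dots,n\}^\N$.

\begin{mainthm}\label{t:C}
Let $G$ be a closed full group acting minimally on $X$. Every element of $G^*$ whose conjugacy class is nonmeager in $G^*$ is an odometer. There is a comeager conjugacy class in $G^*$ if and only if either
\begin{enumerate}
\item $G=G_\mu$, where $\mu$ is the invariant measure of an odometer; or
\item $G$ is conjugate to $\overline{V_{n+1}}$ for some $n\ge1$.
\end{enumerate}
In case (2), the generic element is the odometer whose periods are the integers coprime to $n$.
\end{mainthm}

The existence of a comeager class is due to Melleray in case (1). For $n=1$ we have $\overline{V_2}=\Homeo(X)$, and it is due to Hochman \cite{Hoch}. We do not address the generic invariant measures of groups which do not act minimally.

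\section{Some background on full groups}\label{s:background}

Until the end of Section~\ref{s:conj}, $G$ is a closed full group acting minimally on $X$. Partitions are finite and made of nonempty clopen sets. For a partition $\cA$, let $G_\cA$ be the group of all $g \in G$ mapping each atom of $\cA$ onto itself. The cosets $gG_\cA$ form a basis of the Polish topology of $G$. A sequence $(g_n)$ converges if and only if $g_n(A)$ and $g_n^{-1}(A)$ are eventually constant for every clopen $A$.

A \emph{$G$-map} is a homeomorphism between clopen sets which locally coincides with elements of $G$. The type semigroup $S$ consists of the formal finite disjoint unions of clopen sets, modulo equidecomposability by $G$-maps; see \cite{Mel22}. Addition is disjoint union, and $a\le b$ means that $b=a+c$ for some $c$. We use the following standard facts.
\begin{itemize}
\item $[A]=[B]$ if and only if there is a $G$-map from $A$ onto $B$.
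\item If $[A]=a+b$, then $A$ splits into two clopen sets of types $a$ and $b$.
\item $S$ is countable and \emph{conical}: $a+b=0$ forces $a=b=0$.
\item $S$ has \emph{refinement}: if $p_1+p_2=q_1+q_2$, there are $r_{ij}$ with $p_i=r_{i1}+r_{i2}$ and $q_j=r_{1j}+r_{2j}$.
\item Each $\mu\in M(G)$ induces an additive map $S\to\R_+$ which vanishes only at $0$.
\end{itemize}
Since $G$ is closed and full, a homeomorphism which preserves the type of every clopen set belongs to $G$.

\begin{lemma}\label{l:small}
\begin{enumerate}
\item Given nonzero $a_1,\dots,a_k\in S$ and $n\ge1$, there is $t\ne0$ with $nt\le a_i$ for all $i$.
\item Given $t\neq0$ and $b_1,\dots,b_k\in S$, there are nonzero $t_j$ and integers $m_{ij}\ge0$ with $t=\sum_j t_j$ and $b_i=\sum_j m_{ij}t_j$. In particular, every type is a sum of types $\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit of a point $x$ meets every nonempty clopen set infinitely often. So in (1) we may take for $t$ the type of a small neighbourhood of $x$. For (2), fix a representative of $t$. By minimality and compactness, each $b_i$ is a sum of types of clopen subsets of this representative. Let the $t_j$ be the types of the atoms of the algebra generated by these finitely many subsets.
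\end{proof}

The next lemma plays the part of \cite[Lemma~2.3]{Mel23}.

\begin{lemma}\label{l:mix}
Suppose $[A]=[B]$, and let $A_1,\dots,A_k\subseteq A$ and $B_1,\dots,B_l\subseteq B$ be nonempty and clopen. There is a $G$-map $h\colon A\to B$ with $h(A_i)\cap B_j\neq\emptyset$ for all $i,j$.
\end{lemma}

\begin{proof}
Start from any $G$-map $h_0\colon A\to B$. Choose pairwise disjoint nonempty clopen sets $U_{ij}\subseteq A_i$ and $U'_{ij}\subseteq h_0^{-1}(B_j)$. By Lemma~\ref{l:small} we may shrink them so that they all have the same type. Take $h=h_0\sigma$, where $\sigma\in G$ exchanges each $U_{ij}$ with $U_{ij}'$ and is the identity elsewhere.
\end{proof}

\begin{defn}
Let $g\colon Y\to Y$ be a $G$-map and $\cA$ a partition of $Y$. The directed graph $\Gamma(g,\cA)$ has vertex set $\cA$, with an edge $A\to A'$ when $g(A)\cap A'\ne\emptyset$. We call $g$ \emph{$\cA$-connected} if this graph is strongly connected. Equivalently, no nontrivial union $U$ of atoms satisfies $g(U)\subseteq U$.
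\end{defn}

Thus $G^*$ consists of the elements of $G$ which are $\cA$-connected for every $\cA$.

\begin{lemma}\label{l:extend}
If $g\in G$ is $\cA$-connected, then $gG_\cA$ meets $G^*$.
\end{lemma}

\begin{proof}
Let $\cB$ be finer than $\cA$. Applying Lemma~\ref{l:mix} to each pair $A,g(A)$, we find $g'\in gG_\cA$ such that $g'(B)$ meets $B'$ whenever $B,B'\in\cB$, $B\subseteq A\in\cA$ and $B'$ meets $g(A)$. Let $U$ be a nonempty union of atoms of $\cB$ with $g'(U)\subseteq U$, and let $U'$ be the union of the atoms of $\cA$ meeting $U$. Then $g(U')\subseteq U\subseteq U'$, so $U'=X$ and $U=X$. Hence $g'$ is $\cB$-connected.

Now $g$ is $\cA$-connected if and only if $g^{-1}$ is $g\cA$-connected, and $(gG_\cA)^{-1}=g^{-1}G_{g\cA}$. So the same step can be applied to the inverse. Alternating the two, we obtain finer and finer partitions $\cA_n$ and $\cA_n$-connected elements $g_n$, starting from $\cA$ and $g$, with $g_{n+1}\in g_nG_{\cA_n}$. We arrange that every clopen set is eventually a union of atoms of both $\cA_n$ and $g_n\cA_n$. Then $(g_n)$ converges, and its limit is $\cA_n$-connected for all $n$.
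\end{proof}

We now adapt the $K$-partitions of \cite{IM,Mel23}.

\begin{defn}
A \emph{$G$-partition} is a partition $\cT=(A_{i,j})_{1\le i\le k,\ 0\le j<h_i}$ of $X$ in which all atoms of the $i$-th \emph{column} $(A_{i,j})_j$ have the same type $b_i$. Its \emph{base} is $\bigcup_i A_{i,0}$ and its \emph{top} is $\bigcup_i A_{i,h_i-1}$. An element $g\in G$ is \emph{compatible} with $\cT$ if $g(A_{i,j})=A_{i,j+1}$ for $j<h_i-1$; we then call $\cT$ a \emph{Kakutani--Rokhlin partition} for $g$. The compatible elements of $G^*$ form an open subset $O_\cT$ of $G^*$.
\end{defn}

Compatible elements of $G$ always exist, and they map the top onto the base. Suppose that
\begin{equation}\label{e:stack}
b_i=\sum_j n_{ij}c_j\qquad(1\le i\le k)
\end{equation}
with $c_j\ne0$, and that $w_j$ is a nonempty word in which the letter $i$ occurs $n_{ij}$ times. Cut the $i$-th column into thinner columns, $n_{ij}$ of type $c_j$ for each $j$. Then, for each $j$, stack the corresponding pieces in the order given by $w_j$. A $G$-partition $\cT'$ obtained in this way is a \emph{refinement} of $\cT$. Elements compatible with $\cT'$ are compatible with $\cT$. By cutting alone we can make $\cT$ finer than any given partition: transport that partition to the base of each column by $G$-maps, and cut accordingly.

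The construction of minimal homeomorphisms in \cite{IM} can be carried out with no assumption on $S$.

\begin{prop}\label{p:exist}
For every $G$-partition $\cT$, the set $O_\cT$ contains a minimal homeomorphism.
\end{prop}

\begin{proof}
Let $\cP$ be a partition, and cut $\cT$ so that it is finer than $\cP$. By Lemma~\ref{l:small} we can write $b_i=2t+b_i'$ with $t\ne0$, and then $b_i=\sum_j(m_{ij}+2)t_j$. Stack according to words which begin and end with the letter $1$. In the resulting refinement, every column meets every atom of $\cP$, and the base and the top each lie in a single atom of $\cP$. So if $A$ is a union of atoms of $\cP$, the sets $g(A)$ and $g^{-1}(A)$ are the same for all compatible $g$.

Iterate this along an increasing sequence of partitions $\cP_n$ generating the clopen algebra. We get successive refinements $\cT_n$. If $g_n\in G$ is compatible with $\cT_n$, then $(g_n)$ converges to some $g\in G$ compatible with every $\cT_n$. Each $g$-orbit runs through a column of $\cT_n$, hence meets every atom of $\cP_n$. So $g$ is minimal.
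\end{proof}

In particular, $G$ contains a minimal homeomorphism.

\section{Proof that generic minimality is equivalent to separativity}\label{s:minimal}

This section is devoted to the following more precise form of Theorem~\ref{t:A}(1).

\begin{theorem}\label{t:sep}
The following are equivalent:
\begin{enumerate}
\item $S$ is separative;
\item every nonempty open subset of $G^*$ contains a set $O_\cT$;
\item a generic element of $G^*$ is minimal.
\end{enumerate}
\end{theorem}

As in \cite[Section~3]{Mel23}, we remove the atoms of a partition one at a time while keeping a graph connected. We do this with first-return maps, which requires neither invariant measures nor approximate divisibility.

\begin{lemma}\label{l:elim}
Assume that $S$ is separative. Let $\cA$ be a partition of a clopen set $Y$, let $V\in\cA$, and let $\varphi\colon Y\to Y$ be an $\cA$-connected $G$-map. There is a $G$-map $\psi\colon Y\to Y$ such that $\psi(A)=\varphi(A)$ for all $A\in\cA$ and every $\psi$-orbit meets $V$.
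\end{lemma}

\begin{proof}
We argue by induction on $|\cA|$, the case $|\cA|=1$ being trivial. Pick $U\in\cA$ different from $V$, and set
\[I=U\setminus\varphi(U),\qquad J=\varphi(U)\setminus U.\]
Both sets are nonempty because $\varphi$ is $\cA$-connected. Adding $[U\cap\varphi(U)]$ to either $[I]$ or $[J]$ gives $[U]$. Hence $[I]=[J]$ by separativity. By Lemma~\ref{l:mix} there is a $G$-map $\theta\colon I\to J$ such that $\theta(I\cap\varphi(A))$ meets $J\cap A'$ whenever $A,A'\in\cA$ and the sets $I\cap\varphi(A)$ and $J\cap A'$ are nonempty.

Apply Lemma~\ref{l:small}(2) to $t=[I]$ and $[U\setminus I]$. It provides a $G$-map $\rho\colon U\to U$ of finite order, each of whose orbits meets $I$ exactly once. Define
\[
\varphi_1=\varphi\ \text{ on } Y\setminus U,\qquad
\varphi_1=\rho\ \text{ on } U\setminus\rho^{-1}(I),\qquad
\varphi_1=\theta\rho\ \text{ on }\rho^{-1}(I).
\]
Then $\varphi_1(U)=(U\setminus I)\sqcup J=\varphi(U)$. So $\varphi_1$ is a $G$-map of $Y$ with $\varphi_1(A)=\varphi(A)$ for all $A\in\cA$. Under $\varphi_1$, a point $x\in I$ runs through its $\rho$-orbit and then leaves $U$ at $\theta(x)$. In particular, every point of $U$ eventually leaves $U$.

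Let $\varphi'$ be the first-return map of $\varphi_1$ to $Y'=Y\setminus U$, and let $\cA'=\cA\setminus\{U\}$. We have $\varphi'(y)=\varphi(y)$ if $\varphi(y)\notin U$, and $\varphi'(y)=\theta\varphi(y)$ otherwise. By the choice of $\theta$, the graph $\Gamma(\varphi',\cA')$ has an edge $A\to A'$ whenever $\Gamma(\varphi,\cA)$ contains $A\to A'$ or $A\to U\to A'$. It is therefore strongly connected.

Let $\psi'\colon Y'\to Y'$ be given by the induction hypothesis. Let $h$ be equal to $(\varphi')^{-1}\psi'$ on $Y'$ and to the identity on $U$. Then $h$ preserves every atom of $\cA$. Every orbit of $\psi=\varphi_1h$ meets $Y'$, and the first-return map of $\psi$ to $Y'$ is $\varphi'h=\psi'$. So every $\psi$-orbit meets $V$.
\end{proof}

For the converse we need to know that a failure of separativity can be seen inside $X$. Reductions of this kind are familiar for refinement monoids \cite{AGOP}. Note that, by refinement, an equality $a+c=b+c$ always yields elements $d,e,a_1,b_1$ with
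\begin{equation}\label{e:ref}
a=d+a_1,\qquad b=d+b_1,\qquad c=a_1+e=b_1+e.
\end{equation}

\begin{lemma}\label{l:local}
Assume that $a+c=b+c$ implies $a=b$ whenever $a,b\neq0$ and $a+b+2c\le[X]$. Then $S$ is separative.
\end{lemma}

\begin{proof}
Fix $t\ne0$ with $4t\le[X]$, and suppose $a+c=b+c$ with $a,b\ne0$. Since $c$ is a sum of types $\le t$, which may be cancelled one after the other, we can assume $c\le t$. In \eqref{e:ref}, write $d=d_1+d_2$ with $d_1\le t$, and with $d_1\ne0$ unless $d=0$. The elements $a'=a_1+d_1$ and $b'=b_1+d_1$ are nonzero. They satisfy $a'+e=b'+e$ and $a'+b'+2e=2c+2d_1\le[X]$. So $a'=b'$, and adding $d_2$ gives $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
(1)$\Rightarrow$(2). Let $\varphi\in G^*$, let $\cA$ be a partition of $X$, and pick $V\in\cA$. Take $\psi$ from Lemma~\ref{l:elim}. By compactness, its return times to $V$ are bounded. The orbit segments from $\psi(V)$ to $V$ thus give a Kakutani--Rokhlin partition $\cT$ for $\psi$, with top $V$, which we may take finer than $\cA$. Every $g$ compatible with $\cT$ satisfies $g(A)=\psi(A)=\varphi(A)$ for all $A\in\cA$. Hence $O_\cT\subseteq\varphi G_\cA$.

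(2)$\Rightarrow$(3). Minimal homeomorphisms form a $G_\delta$ set, and they are dense in $G^*$ by Proposition~\ref{p:exist}.

(3)$\Rightarrow$(1). We check the hypothesis of Lemma~\ref{l:local}. Let $a,b,c$ be as there, and choose disjoint clopen sets $A,B,C,C'$ of types $a,b,c,c$. Put $U=A\sqcup C$ and $\cA=\{U,X\setminus U\}$. There is $\varphi\in G$ which maps $U$ onto $B\sqcup C$, maps $B\sqcup C'$ onto $A\sqcup C'$, and is the identity elsewhere. It is $\cA$-connected since $A$ and $B$ are nonempty. By Lemma~\ref{l:extend} and (3), some minimal $g$ lies in $\varphi G_\cA$. Follow each point of $A=U\setminus g(U)$ under $g$ until it first leaves $U$. This defines a $G$-map from $A$ onto $g(U)\setminus U=B$. So $a=b$.
\end{proof}

\section{Invariant measures and saturation}\label{s:measures}

We now prove the remaining parts of Theorem~\ref{t:A}. The next lemma is known (see \cite{AP} and \cite[Propositions 2.18 and 2.20]{Mel22}); we include its short proof.

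\begin{lemma}\label{l:comp}
If $G$ has comparison, then $S$ is separative. If in addition $M(G)=\emptyset$, then $S\setminus\{0\}$ is a group.
\end{lemma}

\begin{proof}
Suppose first that $M(G)=\emptyset$. Then $[X]\le t$ for every $t\neq0$, so by Lemma~\ref{l:small} every nonzero type dominates every type. For nonzero $a,b$ we get $2a\le b$, so the equation $a+x=b$ has a nonzero solution. Hence $S\setminus\{0\}$ is a group, and $S$ is separative.

Now suppose $M(G)\ne\emptyset$, and let $a,b,c$ be as in Lemma~\ref{l:local}. Choose $t\ne0$ with $3t\le a$. Cancelling the summands of $c$ one at a time, we reduce to the case where $c\le t$ and $3t\le a\le[X]$. In \eqref{e:ref} we then have $\mu(d)\ge2\mu(t)>\mu(e)$ for all $\mu\in M(G)$. By comparison, $d=d'+e$ for some $d'$. So $a=d'+c=b$.
\end{proof}

Let $f\in C(X,\Z)$ be constant on the atoms of a $G$-partition $\cT$. The \emph{sum} $F_i$ of the $i$-th column is the sum of the values of $f$ on its atoms. For any measure $\nu$ invariant under an element compatible with $\cT$, and in particular for $\nu\in M(G)$, we have
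\begin{equation}\label{e:int}
\int f\,d\nu=\sum_i F_i\,\nu(A_{i,0}).
\end{equation}

\begin{lemma}\label{l:pos}
Assume that $M(G)\neq\emptyset$ and $G$ has comparison. Let $f\in C(X,\Z)$ satisfy $\int f\,d\mu>0$ for all $\mu\in M(G)$. Then every $G$-partition has a refinement in which $f$ is constant on atoms and all column sums are nonnegative.
\end{lemma}

\begin{proof}
We first observe that, given $b\in S$, $n\ge1$ and $\varepsilon>0$, one can write $b=nc+r$ with $\mu(r)<\varepsilon$ for all $\mu\in M(G)$. Indeed, choose $N>n/\varepsilon$ and $t\ne0$ with $Nt\le[X]$. Write $t=\sum t_j$ and $b=\sum m_jt_j$ as in Lemma~\ref{l:small}. Euclidean division of each $m_j$ by $n$ gives $b=nc+r$ with $r\le nt$.

Cut the given $G$-partition so that $f$ is constant on atoms, and let $k$ be the number of columns. Put $\delta=\min_{\mu\in M(G)}\int f\,d\mu>0$, and let $L\ge1$ be a common multiple of the nonzero $|F_i|$. For each $i$ with $F_i\neq0$, write
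\[b_i=\frac{L}{|F_i|}\,c_i+r_i,\qquad \mu(r_i)<\frac{\delta}{2kL}\ \text{ for all }\mu\in M(G).\]
Replace the $i$-th column by a stack of $L/|F_i|$ copies of it, of type $c_i$, and a single copy of type $r_i$, omitting any of type $0$. The stacks have sum $\pm L$, and all sums are at least $-L$.

Let $P$ be the union of the bases of the stacks of sum $L$. Let $Q$ be the union of the bases of all columns of negative sum. By \eqref{e:int}, for every $\mu\in M(G)$,
\[L\mu(P)-L\mu(Q)=\int f\,d\mu-\sum_{F_i\neq0}F_i\,\mu(r_i)-L\sum_{F_i<0}\mu(r_i)>0.\]
By comparison there is a $G$-map from $Q$ into $P$. After cutting along this map, we can stack each column of negative sum on its own column of sum $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}(2)]
(a)$\Rightarrow$(c). By Lemma~\ref{l:comp}, the conclusions of Theorem~\ref{t:sep} hold. Let $f$ be as in Lemma~\ref{l:pos}. By that lemma and \eqref{e:int}, there is a dense open set of $g\in G^*$ such that $\int f\,d\nu\ge0$ for all $\nu\in M(g)$. A generic $g$ is minimal and has this property for all such $f$, since there are countably many of them.

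If $\nu\notin M(G)$, the Hahn--Banach theorem gives a continuous $f$ with $\int f\,d\nu<0<\min_{\mu\in M(G)}\int f\,d\mu$. After approximating and rescaling, we may take $f\in C(X,\Z)$. So $\nu\notin M(g)$, and $M(g)=M(G)$.

(c)$\Rightarrow$(b) holds because $G^*\neq\emptyset$.

(b)$\Rightarrow$(a). The set $M(G)=M(g)$ is nonempty. Its elements have full support, so $g$ is minimal. By \cite[Lemma~2.5]{GW}, if $\mu(A)<\mu(B)$ for all $\mu\in M(g)$, then an element of $[[g]]$ maps $A$ into $B$. Since $[[g]]\subseteq G$, the group $G$ has comparison.
\end{proof}

\begin{defn}
A minimal $g\in G$ is \emph{$G$-saturated} if, whenever $[A]=[B]$, it has a Kakutani--Rokhlin partition in which $A$ and $B$ are unions of atoms and each column has as many atoms in $A$ as in $B$.
\end{defn}

In that case $A$ and $B$ are equidecomposable by powers of $g$. Applying this to the pairs $A,h(A)$, where $h\in G$ and $A$ ranges over a partition, shows that $[[g]]$ is dense in $G$.

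\begin{proof}[Proof of Theorem~\ref{t:A}(3)]
We have just seen that (c)$\Rightarrow$(b).

(b)$\Rightarrow$(a). Here $S$ is the type semigroup of the minimal homeomorphism $g$. This is the positive cone of the dimension group of $g$ (see \cite{HPS} and \cite[Section~2]{Mel22}), so it is cancellative and unperforated.

(a)$\Rightarrow$(c). Theorem~\ref{t:sep} applies, and $S$ is the positive cone of a dimension group. By the Effros--Handelman--Shen theorem \cite{EHS}, this group is a direct limit of groups $(\Z^r,\N^r)$. Suppose $[A]=[B]$, and let $\cT$ be a $G$-partition in which $A$ and $B$ are unions of atoms. The column sums of $f=1_A-1_B$ satisfy $\sum_iF_ib_i=0$. This relation already holds at some stage of the direct limit. That stage gives a decomposition \eqref{e:stack} with $\sum_iF_in_{ij}=0$ for every $j$. In the corresponding refinement, all column sums vanish.

So, for each of the countably many pairs $A,B$, the condition in the definition of saturation holds on a dense open subset of $G^*$.
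\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}(4)]
By Lemma~\ref{l:comp}, Theorem~\ref{t:sep} applies and $S\setminus\{0\}$ is a group. Fix $f\in C(X,\Z)$, $\varepsilon>0$, and a $G$-partition on whose atoms $f$ is constant. Let $c_0$ be the opposite of $b_1+\dots+b_k$ in this group. For every $N\ge1$ and every $i$,
\[b_i=N(c_0+b_1+\dots+b_k)+b_i.\]
So there is a refinement with one column of type $c_0$ given by the word $w=(12\cdots k)^N$, and for each $i$ one column of type $b_i$ given by the word $wi$. For large $N$, the averages of $f$ along these columns differ by less than $\varepsilon$. By \eqref{e:int}, so do the integrals of $f$ against any two invariant measures of a compatible element. We conclude by intersecting countably many dense open sets.
\end{proof}

\section{Nonmeager conjugacy classes and odometers}\label{s:conj}

A partition is \emph{cyclic} for $g$ if $g$ permutes its atoms cyclically, and its cardinality is then a \emph{period} of $g$. A chain-transitive $g$ has at most one cyclic partition of each cardinality. Recall that $g$ is an \emph{odometer} if every partition is coarser than a cyclic one, and that odometers with the same periods are conjugate in $\Homeo(X)$.

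The \emph{$\cB$-name of length $n$} of $x$ under $h$ is the sequence of atoms of $\cB$ containing $x,h(x),\dots,h^{n-1}(x)$. Let $\cB_h^n$ be the partition of $X$ according to these names. The vertices of $\Gamma(h,\cB^n_h)$ are the names of length $n$, and its edges are the names of length $n+1$.

Since $S$ need not be separative, the sets $O_\cT$ are not enough to describe $G^*$. We use instead small perturbations which exchange the futures of two sets.

\begin{lemma}\label{l:switch}
Let $h\in G^*$ and $n\ge1$, and let $W,W'$ be nonempty clopen subsets of one atom of a partition $\cB$. There are nonempty clopen sets $U\subseteq W$ and $U'\subseteq W'$ such that:
\begin{enumerate}
\item the sets $h^i(U),h^i(U')$, for $|i|\le2n$, are pairwise disjoint and each lies in an atom of $\cB$;
\item if $\sigma\in G$ exchanges a clopen set $U_1\subseteq U$ with a clopen set $U_1'\subseteq U'$ and is the identity elsewhere, then there is $h'\in G^*\cap hG_\cB$ under which every point has the same $\cB$-name of length $n$ as under $h\sigma$.
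\end{enumerate}
\end{lemma}

\begin{proof}
The fixed-point set of $h^p$, for $p\ge1$, has empty interior. Otherwise the iterates of a small clopen subset of it would form a nontrivial invariant clopen set. So we can pick aperiodic points $x\in W$ and $x'\in W'$ with distinct orbits. In each atom of $\cB_h^{n+1}$, mark a point outside these two orbits. Take neighbourhoods $U,U'$ of $x,x'$ so small that (1) holds and the sets listed in (1) contain no marked point.

Let $k=h\sigma$. The marked points have the same names of length $n+1$ under $h$ and $k$. So $\Gamma(k,\cB_k^n)$ contains the strongly connected graph $\Gamma(h,\cB_h^n)$. Two visits of a $k$-orbit to $U_1\cup U_1'$ are more than $2n$ steps apart. Hence every $k$-orbit has $n$ consecutive points outside this set, arbitrarily far in the past and in the future. Every vertex can therefore reach this subgraph and be reached from it, so $k$ is $\cB_k^n$-connected.

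By Lemma~\ref{l:extend}, there is $h'\in G^*$ which agrees with $k$ on the atoms of $\cB_k^n$. By induction on $i$, we get $(h')^{-i}(B)=k^{-i}(B)$ for $B\in\cB$ and $0\le i<n$. Finally $h'\in hG_\cB$, because $\sigma\in G_\cB$.
\end{proof}

\begin{lemma}\label{l:path}
Let $g\in G^*$. Every path $B_0\to\dots\to B_m$ in $\Gamma(g,\cB)$ is the $\cB$-name of some point under some $h\in G^*\cap gG_\cB$.
\end{lemma}

\begin{proof}
By induction, let $h$ work for $B_0\to\dots\to B_{m-1}$. Apply Lemma~\ref{l:switch} with $n=m+1$, $W=\bigcap_{i<m}h^{m-1-i}(B_i)$ and $W'=B_{m-1}\cap h^{-1}(B_m)$. By Lemma~\ref{l:small} we may choose $\sigma$ with $U_1\ne\emptyset$. Under $h\sigma$, hence under $h'$, the points of $h^{1-m}(U_1)$ have the required name.
\end{proof}

\begin{prop}\label{p:odo}
Assume that $S$ has more than two elements. If $g\in G^*$ has a nonmeager conjugacy class, then $g$ is an odometer.
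\end{prop}

\begin{proof}
Call $z\in S$ \emph{absorbing} if $z+s=z$ for all $s$. There is at most one such element, and it is dominated by no other. Choose a nonzero $y$ which is not absorbing. Let $\cA$ be a partition whose atoms have types $\le y$. Such partitions can be taken arbitrarily fine, and no subset of an atom has absorbing type.

For a word $w$ on $\cA$, let $C_h(w)$ be the set of points with $\cA$-name $w$ under $h$. The function $h\mapsto[C_h(w)]$ is locally constant and invariant under conjugation by $G_\cA$. As $G_\cA$ has countable index, the $G_\cA$-conjugacy class of $g$ is nonmeager. The interior of its closure is nonempty and $G_\cA$-invariant, so it contains $g$. Hence there is $\cB$ finer than $\cA$ such that
\begin{equation}\label{e:const}
[C_h(w)]=[C_g(w)]\quad\text{for all } w \text{ and all } h\in O:=G^*\cap gG_\cB .
\end{equation}

Suppose that $g$ has infinitely many two-sided $\cA$-itineraries. Label each vertex of $\Gamma(g,\cB)$ by the atom of $\cA$ containing it. For large $m$, the paths of length $m$ carry more than $|\cB|$ labels. So two of them have different labels and the same last vertex, and two have different labels and the same first vertex. Join these pairs by a common path and truncate. We obtain paths $(B_i)_{-r\le i\le s}$ and $(B'_i)_{-r\le i\le s}$, with $r,s\ge1$ and $B_0=B_0'$, whose labels are
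\[\alpha v\beta\quad\text{and}\quad\alpha'v\beta',\]
where $v$ is a word and $\alpha\ne\alpha'$, $\beta\ne\beta'$ are letters. Apply Lemma~\ref{l:path} to a path containing both. We get $h\in O$ for which $W=\bigcap_ih^{-i}(B_i)$ and $W'=\bigcap_ih^{-i}(B_i')$ are nonempty.

Now apply Lemma~\ref{l:switch} with $n=r+s+1$, and let $\sigma$ and $h'$ be as in (2). Passing from $h$ to $h'$ can only change the $\cA$-names of length $n$ on the sets $h^{-j}(U_1)$ and $h^{-j}(U_1')$, for $0\le j\le n-2$. These sets all have type $[U_1]$, and on each of them the names under $h$ and under $h'$ are constant. There are three cases.
\begin{itemize}
\item If $j<r$, the names of the two sets are exchanged.
\item If $j>r$, their names do not change.
\item If $j=r$, the names $\alpha v\beta$ and $\alpha'v\beta'$ become $\alpha v\beta'$ and $\alpha'v\beta$.
\end{itemize}
For $w=\alpha v\beta'$ we thus have $[C_{h'}(w)]=[C_h(w)]+[U_1]$. By \eqref{e:const}, the type $z=[C_g(w)]$ satisfies $z+[U_1]=z$. Fix $t\ne0$ below both $[U]$ and $[U']$. Every type $\le t$ can serve as $[U_1]$, so $z$ is absorbing by Lemma~\ref{l:small}(2). This contradicts the choice of $\cA$.

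So $g$ has finitely many $\cA$-itineraries. They define a partition finer than $\cA$ whose atoms are permuted by $g$. The permutation is cyclic since $g\in G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Put $u=[X]$. Suppose that $g\in G$ is an odometer, with invariant measure $\mu$. For each period $p$, let $c_p$ be the type of an atom of the cyclic partition of cardinality $p$. Let $D\subseteq\Q$ be the group generated by the inverses of the periods. The formula $\pi(k/p)=kc_p$ defines a surjective homomorphism $\pi\colon D_+\to S$, and $\pi(\mu(A))=[A]$ for every clopen $A$. It is injective if and only if $G=G_\mu$.

For $V_{n+1}$, the type of a nonempty clopen set is the number of cylinders composing it, modulo $n$. So in cases (1) and (2) respectively:
\begin{itemize}
\item[(i)] $(S,u)\cong(D_+,1)$ for a dense subgroup $D$ of $\Q$ containing $1$;
\item[(ii)] $S\setminus\{0\}$ is a cyclic group of order $n$ generated by $u$.
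\end{itemize}

\emph{Each of \textup{(i)} and \textup{(ii)} gives a comeager class.} In both cases $S$ is separative. Let $P$ be the set of $p\ge1$ for which $px=u$ has a solution in $S$. This solution is unique, and we denote it by $c_p$. In case (ii), $P$ is the set of integers coprime to $n$.

Given $p\in P$, every $G$-partition has a refinement with a single column, of height divisible by $p$. In case (i), write the $b_i$ as multiples of $c_q$, where $q\in P$ is a suitable multiple of $p$. In case (ii), write $b_i=n_iu=n_ip\,c_p$ with $n_i\ge1$. By Theorem~\ref{t:sep}, a generic element of $G^*$ is therefore an odometer whose set of periods is $P$.

A homeomorphism conjugating two such odometers matches their cyclic partitions of cardinality $p$, all of whose atoms have type $c_p$. So it preserves types and belongs to $G$. This gives the comeager class. The same argument shows that two groups satisfying (ii) with the same $n$ are conjugate, so (ii) is equivalent to (2).

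If $S$ has only two elements, then (ii) holds with $n=1$, and the only nonmeager class consists of odometers. Together with Proposition~\ref{p:odo}, this proves the first assertion of the theorem.

\emph{There are no other cases.} Let $g$ have a comeager class. It is an odometer, so $\pi$ is defined. If $\pi$ is injective we are in case (1).

Otherwise $\pi(r)=\pi(r')$ for some $0<r<r'$. This equality is witnessed by an equidecomposition between disjoint unions of clopen sets of total $\mu$-measures $r$ and $r'$. However finely we cut it, some piece is sent to a set of larger measure. So such pairs $r<r'$ exist with $r$ arbitrarily small. Given $s>0$ in $D$, choose one with $r\le s$. Then $\pi(s)=\pi(s+k(r'-r))$ for all $k\ge0$, so $\pi(s)$ dominates every type. As in Lemma~\ref{l:comp}, $H=S\setminus\{0\}$ is a group. It is a proper quotient of $D$. Hence it is a torsion group whose primary components $H_p$ are cyclic or quasicyclic.

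Let $p$ be prime, and suppose $pa=u$ with $a\in H$. There is a $G$-partition $\cT$ with one column, of height $p$ and type $a$. The nonempty open set $O_\cT$ contains a conjugate of $g$. So $p$ is a period of $g$ and $a=c_p$. Thus $px=u$ has at most one solution. If $H_p\ne0$, then $H$ has an element of order $p$, so there is no solution at all. This means that the $p$-component of $u$ is not in $pH_p$, and so it generates $H_p$. Consequently $u$ generates $H$, and (ii) holds.
\end{proof}

\section{Two measures for which the conclusions fail}\label{s:examples}

To prove Theorem~\ref{t:B} we first construct the type semigroups. Adjoining refinements freely to a monoid, and then realising it on a Boolean algebra, is a method of Dobbertin and Wehrung \cite{Dob,Weh98,Weh17}, also used in \cite{BP}. We add real weights, chosen so that the measure alone detects the pathology.

A \emph{weighted monoid} is a countable commutative monoid $E$ with a homomorphism $m\colon E\to\R_+$ vanishing only at $0$, subject to the following condition. If $H$ is the group generated by $m(E)$, then every number in $H\cap[3,\infty)$ is the weight of exactly one element.

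In a weighted monoid, $m(a)\ge m(b)+3$ implies $b\le a$. It follows that $E$ is \emph{simple}: every element lies below a multiple of any given nonzero element. Applying the same implication to large multiples of $a$ and $b$ shows that every homomorphism $E\to\R_+$ is proportional to $m$.

An extension $E\subseteq E'$ of weighted monoids is \emph{tame} if every element of $E'$ whose weight lies in $H$ belongs to $E$. Tameness passes to compositions and to increasing unions.

\begin{lemma}\label{l:tame}
Every weighted monoid $E$ has a tame extension $S$ which has refinement and in which every nonzero element is a sum of two nonzero elements. If $m$ is injective on $E$, it can be taken injective on $S$.
\end{lemma}

\begin{proof}
Let $p_1+p_2=q_1+q_2$ be an equality between nonzero elements of $E$. It suffices to find a tame extension in which it has a refinement $(r_{ij})$ with nonzero entries, keeping $m$ injective if it was. Indeed, we can then iterate and treat all such equalities, including $p+p=p+p$. Equalities with a zero term have trivial refinements.

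Let $F$ be the monoid obtained from $E$ by adjoining generators $r_{ij}$ subject to $p_i=r_{i1}+r_{i2}$ and $q_j=r_{1j}+r_{2j}$. Choose a real number $\xi$ outside the $\Q$-span of $H$ such that
\[\max\{0,m(q_1)-m(p_2)\}<\xi<\min\{m(p_1),m(q_1)\}.\]
Setting $m(r_{11})=\xi$ extends $m$ to $F$, and all four new weights are positive.

An expression $s+\sum n_{ij}r_{ij}$, with $s\in E$, has weight in $H$ exactly when $n_{11}+n_{22}=n_{12}+n_{21}$. This is equivalent to $n_{ij}=\alpha_i+\beta_j$ for some integers $\alpha_i,\beta_j\ge0$. To such an expression associate
\[s+\alpha_1p_1+\alpha_2p_2+\beta_1q_1+\beta_2q_2\in E,\]
which is equal to it in $F$. Any other choice of coefficients adds the same integer to both $\alpha_i$ and subtracts it from both $\beta_j$. Since $p_1+p_2=q_1+q_2$, the associated element of $E$ is well defined. It is also unchanged when a defining relation of $F$ is applied. So $E$ embeds in $F$ as the set of elements with weight in $H$.

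Let $E'$ consist of the elements of $F$ of weight less than $3$, together with the numbers in $(H+\Z\xi)\cap[3,\infty)$. A sum of total weight at least $3$ is defined to be that weight; other sums are computed in $F$. Then $E'$ is the required tame extension. If $m$ is injective on $E$, use $m(E')$ instead.
\end{proof}

\begin{lemma}\label{l:real}
Let $S$ be as in Lemma~\ref{l:tame}, and let $u\in S$ be nonzero. There is a closed full group acting minimally on $X$ whose type semigroup is $S$, with $[X]=u$.
\end{lemma}

\begin{proof}
We build an increasing sequence of finite Boolean algebras with an additive labelling $\tau$ by elements of $S$. The unit has label $u$, and atoms have nonzero labels. If $\tau(A)=s+s'$, refinement allows us to split the atoms below $A$ so that $A$ becomes a disjoint union of elements labelled $s$ and $s'$. We treat all such requests in turn. The resulting algebra is countable and atomless, so we identify it with the clopen algebra of $X$. By back-and-forth, two clopen sets with the same label are matched by a homeomorphism preserving $\tau$.

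The group $G$ of homeomorphisms preserving $\tau$ is closed and full. Any two disjoint clopen sets with the same label are exchanged by an element of $G$. Let $D$ be a nonempty clopen set. By simplicity and refinement, $X$ has a partition whose atoms have labels $\le\tau(D)$. So every point outside $D$ can be moved into $D$, and $G$ acts minimally.

Suppose $\tau(A)=\tau(B)$, and fix a partition $\{D_1,D_2,D_3\}$ of $X$. Cut $A$ and $B$ into pieces $A_i,B_i$ with $\tau(A_i)=\tau(B_i)$. We may arrange that each piece lies in one of the $D_l$ and has a label below all three $\tau(D_l)$. Some $D_l$ misses $A_i\cup B_i$ and contains a set with the same label, so $[A_i]=[B_i]$. Hence $[A]=[B]$. By refinement, the homomorphism from the type semigroup of $G$ to $S$ induced by $\tau$ is injective. It is onto because every element of $S$ is a sum of elements $\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
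In both cases we choose a weighted monoid $E$ with $H=\Z$, and let $u$ be its element of weight $5$. Lemmas \ref{l:tame} and \ref{l:real} give a monoid $S$ and a group $G$. Define a measure by $\mu(A)=m([A])/5$. It is the only $G$-invariant measure, because every homomorphism $S\to\R_+$ is proportional to $m$. Since $G\subseteq G_\mu$, the group $G_\mu$ acts minimally and $M(G_\mu)=\{\mu\}$.

(1) Take $E=\{0,2,3,4,\dots\}$, with $m$ the inclusion, and keep $m$ injective on $S$. Then $G=G_\mu$ and $S$ is cancellative. By Theorem~\ref{t:A}(1), a generic element of $G_\mu^*$ is minimal. There are clopen sets of measures $2/5$ and $3/5$. By tameness there is none of measure $1/5$, so $G_\mu$ does not have comparison. By Theorem~\ref{t:A}(2), no element of $G_\mu$ is uniquely ergodic.

(2) Take $E=\{0,x,2x,y\}\cup\{3,4,\dots\}$, where $m(x)=1$, $m(y)=2$ and $y\neq2x$. As before, a sum of weight at least $3$ is equal to its weight. Since $2x+3=y+3=u$, we can write $X=A\sqcup C=B\sqcup C'$, where $A,B,C,C'$ have $G$-types $2x,y,3,3$.

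The set $A$ has a clopen subset of measure $1/5$. If $B$ had one, then by tameness this subset and its complement in $B$ would both have type $x$, giving $y=2x$. So there is no $G_\mu$-map from $A$ onto $B$. In the type semigroup of $G_\mu$ we therefore have $[A]+[C]=[B]+[C]$, with $[A]$ and $[B]$ nonzero and distinct. By Theorem~\ref{t:A}(1), minimal homeomorphisms are not comeager in $G_\mu^*$. As they form a $G_\delta$ set, they are not dense.
\end{proof}

\begin{thebibliography}{AGOP98}

\bibitem[Aki05]{Akin} E. Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem[Aki]{AkinQ} E. Akin, \emph{Does minimal action by the group of measure preserving transformations imply the existence of a uniquely ergodic transformation for a measure on a Cantor set?}, problem note, \url{https://www.imath.kiev.ua/~skolyada/Akin_OP.pdf}.

\bibitem[AGOP98]{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998).

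\bibitem[AP96]{AP} P. Ara and E. Pardo, \emph{Refinement monoids with weak comparability and applications to regular rings and $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[BDK06]{BDK} S. Bezuglyi, A. H. Dooley and J. Kwiatkowski, \emph{Topologies on the group of homeomorphisms of a Cantor set}, Topol. Methods Nonlinear Anal. \textbf{27} (2006).

\bibitem[BP26]{BP} P. Boldrini and A. Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.

\bibitem[Dob83]{Dob} H. Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. \textbf{265} (1983).

\bibitem[DMY07]{DMY} R. Dougherty, R. D. Mauldin and A. Yingst, \emph{On homeomorphic Bernoulli measures on the Cantor space}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6155--6166.

\bibitem[EHS80]{EHS} E. Effros, D. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980).

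\bibitem[GPS95]{GPS} T. Giordano, I. Putnam and C. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995).

\bibitem[Gla26]{Gla} E. Glasner, \emph{Affine evaluation maps, dimension groups, and fair measures}, arXiv:2608.18700.

\bibitem[GL26]{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem[GW95]{GW} E. Glasner and B. Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem[HPS92]{HPS} R. Herman, I. Putnam and C. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992).

\bibitem[Hoc08]{Hoch} M. Hochman, \emph{Genericity in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem[IM17]{IM} T. Ibarluc\'ia and J. Melleray, \emph{Dynamical simplices and minimal homeomorphisms}, Proc. Amer. Math. Soc. \textbf{145} (2017).

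\bibitem[Mel19]{Mel19} J. Melleray, \emph{Dynamical simplices and Fra\"iss\'e theory}, Ergodic Theory Dynam. Systems \textbf{39} (2019).

\bibitem[Mel22]{Mel22} J. Melleray, \emph{Clopen type semigroups of actions on $0$-dimensional compact spaces}, arXiv:2210.13203.

\bibitem[Mel23]{Mel23} J. Melleray, \emph{Generic properties of homeomorphisms preserving a given dynamical simplex}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2105.07456.

\bibitem[Weh98]{Weh98} F. Wehrung, \emph{Embedding simple commutative monoids into simple refinement monoids}, Semigroup Forum \textbf{56} (1998).

\bibitem[Weh17]{Weh17} F. Wehrung, \emph{Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Math. 2188, Springer, 2017.

\bibitem[Yin20]{Yingst} A. Yingst, 2020 article on generic homeomorphisms preserving a good or refinable Bernoulli measure; its Theorem~1.1 is cited here as quoted in the introduction of \cite{Mel23}.

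\end{thebibliography}

\end{document}
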